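\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Main Theorem}
\newtheorem*{lem}{Main Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\NM}{\mathrm{NM}}
\newcommand{\nm}{\mathrm{nm}}

\begin{document}
\title[Boundedness of Type D Components of Newton Maps]{An Elementary Proof of Boundedness for Type D Components of Newton Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie and Pilgrim proved that a hyperbolic component of quartic Newton maps is bounded in moduli space when its elements have two attracting cycles besides the roots. We give a short proof based on the Schwarz lemma, Hermite interpolation, and Fatou's theorem that attracting cycles attract critical points. The proof needs no classification of degenerations, and it applies to Newton maps of any degree $d\ge3$ with $d-2$ attracting cycles besides the roots.
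\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of a boundedness theorem of Nie and Pilgrim for Newton maps.

Throughout, ``attracting'' includes ``superattracting''. The \emph{hyperbolic} rational maps are those whose critical orbits all tend to attracting cycles. They form an open subset of any family of rational maps, and the connected pieces of this subset are the \emph{hyperbolic components} of the family. A subset of a moduli space is \emph{bounded} when its closure is compact.

\medskip
\noindent{\bf Boundedness results.} Epstein \cite{Epstein00} proved that a hyperbolic component of quadratic rational maps is bounded if its elements have two attracting cycles, neither of them a fixed point. Nie and Pilgrim obtained analogues for quartic Newton maps \cite{NP20} and for bicritical maps \cite{NP22}. Dudko and Luo \cite{DL25} proved boundedness for components of degree $d$ rational maps with $2d-2$ attracting cycles and Sierpi\'nski carpet Julia sets.

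\medskip
\noindent{\bf Unboundedness results.} A hyperbolic component of Newton maps is unbounded if its elements have degree at least three on the immediate basin of some root \cite[Theorem 1.4]{NP20}. Gao and Nie \cite{GN} showed that in degree four these are the only unbounded components. This gave a second proof of the quartic boundedness theorem of \cite{NP20}.

\medskip
\noindent{\bf Newton maps.} The \emph{Newton map} of a polynomial $P$ is
$$N_P(z)=z-\frac{P(z)}{P'(z)}.$$
We also call the roots of $P$ the roots of $N_P$. As in \cite{NP20}, $\NM_d$ is the space of maps $N_P$ where $P$ has degree $d$ and simple roots, and $\nm_d$ is its quotient by affine conjugacy. A map in $\NM_d$ has degree $d$, and its attracting fixed points are its $d$ roots. We call an attracting cycle \emph{free} if its period is at least two. There are $2d-2$ critical points, so there are at most $d-2$ free cycles.

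\subsection{Main result}
A hyperbolic component of $\nm_d$ is of \emph{type D} if its elements have $d-2$ distinct free cycles.

\begin{thm}
For every $d\ge3$, every type D hyperbolic component of $\nm_d$ is bounded.
\end{thm}

The case $d=4$ is the Main Theorem of \cite{NP20}, and for $d=3$ see \cite{RWY}. We are not aware of an earlier proof for $d\ge5$. We do not recover the results of \cite{GN} on quartic components of other types. The component is used only to bound the periods, so that the following statement applies.

\begin{lem}
Let $d\ge3$ and $n\ge2$. If each map of a sequence $N_k\in\NM_d$ has $d-2$ distinct free cycles of period at most $n$, then $[N_k]$ has a subsequence that converges in $\nm_d$.
\end{lem}

\begin{proof}[Proof of the Main Theorem]
Let $\mathcal H$ be of type D. The $d-2$ free cycles of a map in $\mathcal H$ persist under perturbation with the same periods, and there is no room for further ones. Hence the periods are locally constant, and therefore constant, on $\mathcal H$. By the Main Lemma, every sequence in $\mathcal H$ has a subsequence that converges in the metrizable space $\nm_d$. So $\overline{\mathcal H}$ is compact.
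\end{proof}

\subsection{Idea of proof of the Main Lemma}
Each of the $2d-2$ attracting cycles of $N_k$ attracts exactly one critical point. Put the two closest roots at $0$ and $1$. If the sequence degenerates, then some roots tend to $\infty$ and $N_k$ tends to a Newton map $h$ of lower degree. Let $q$ be the number of critical points of $h$ that never map to $\infty$. We count the attracting cycles of $N_k$ that remain bounded in the plane.

There are \emph{at least $q+1$} of them. Indeed, there is a large circle which the first $n$ iterates of $N_k$ push inward. By the Schwarz lemma, if a critical orbit spends $n$ consecutive steps inside this circle, then so does its cycle. This applies to $q$ critical points inherited from $h$, and to one more that lies at the scale of the nearest escaping root.

There are also \emph{at most $q$} of them. Indeed, adding a small polynomial in $1/z$ to $h$ reproduces these cycles, apart from the root $0$, with their multipliers. The new critical points created in this way are close to $0$, and the immediate basins of the cycles cannot reach them.

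The proof in \cite{NP20} uses semi-algebraicity and curve selection to reduce to holomorphic families. It then treats four kinds of degeneration by means of Berkovich dynamics, perturbation of parabolic cycles, and Epstein's refined Fatou--Shishikura inequality \cite{Epstein99}. The proof in \cite{GN} rests on Newton graphs and on a convergence theorem for graphs of internal rays. None of these tools is used here. We do not use the ordinary Fatou--Shishikura inequality either, and we never need to know whether limiting cycles are indifferent or whether they merge.

Several ideas are borrowed. The plan of contradicting a count of critical points in a rescaling limit is due to Epstein \cite{Epstein00}. The critical point attracted to a cluster of roots is central in \cite{NP20}. A normalization in which roots escape without colliding, and a critical point escapes as well, is used in \cite{GN}. Lemma \ref{trap} below takes the place of the estimates on immediate basins in \cite[Proposition 5]{Epstein00} and \cite[Proposition 2.8]{NP20}. Finally, adding a small interpolating polynomial is Douady's device for counting the nonrepelling cycles of a polynomial \cite{Douady83,DH85}; compare Shishikura's perturbations of rational maps \cite{Shishikura87}. We apply it with nodes that move and may collide.

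\subsection{Outline}
Section \ref{pre} states the classical facts we need and proves three short lemmas. Section \ref{cycle} proves the upper bound $q$. Section \ref{compact} proves the lower bound $q+1$, and with it the Main Lemma.

\section{Complex analytic preliminaries}\label{pre}

\subsection{Rational maps}
Write $\PP=\CC\cup\{\infty\}$ and $\DD_r=\{|z|<r\}$. Critical points are counted with multiplicity, and convergence of maps refers to the spherical metric. We use Hurwitz's theorem in the following form. If $f_k\to f$ uniformly near a point and $f$ is nonconstant, then in each sufficiently small disk about that point, $f_k$ and $f$ have the same number of critical points for large $k$.

The \emph{immediate basin} of an attracting cycle is the union of the Fatou components that meet the cycle. Each of these components contains exactly one point of the cycle, and the map permutes them cyclically. The only theorem we need from dynamics is the following one of Fatou.

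\begin{proposition}[{\cite[Lemma 8.5 and Theorem 8.6]{Milnor06}}]\label{Fatou}
Let $f$ be a rational map with $\deg f\ge2$.
\begin{enumerate}
\item Each attracting cycle of $f$ has a critical point in its immediate basin.
\item If $f(0)=0$ and $0<|f'(0)|<1$, then $f$ has a critical point $c$ such that $f^j(c)\to0$ and $f^j(c)\ne0$ for all $j\ge0$.
\end{enumerate}
\end{proposition}

In (2), $c$ is a critical point on the boundary of the maximal linearization disk. The Koenigs coordinate is nonzero at $c$, and hence along its orbit.

\subsection{Newton maps}
Let $P$ have degree $d\ge2$ and roots $r_1,\dots,r_d$, repetitions allowed. Then
\begin{equation}\label{formula}
N_P(z)=z-\Big(\sum_{i=1}^d\frac1{z-r_i}\Big)^{-1}.
\end{equation}
It follows that $\deg N_P$ is the number of distinct roots, that a root of multiplicity $m$ is fixed with multiplier $1-1/m$, and that $\infty$ is fixed with multiplier $d/(d-1)$. In particular, simple roots are critical and $\infty$ is not. Moving the roots by an affine map conjugates $N_P$ by that map.

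\begin{lemma}\label{limit}
Suppose the roots $r_{1,k},\dots,r_{d,k}$ of $N_k\in\NM_d$ converge to $r_1,\dots,r_d\in\PP$, and that $P(z)=\prod_{r_i\ne\infty}(z-r_i)$ has degree at least two. Then $N_k\to N_P$ locally uniformly on the complement in $\CC$ of the multiple roots of $P$.
\end{lemma}

\begin{proof}
For large $k$, the map $N_k$ is the Newton map of
$$P_k(z)=\prod_{r_i\neq\infty}(z-r_{i,k})\prod_{r_i=\infty}(1-z/r_{i,k}),$$
and $P_k\to P$ coefficientwise. So the numerator and denominator of $N_k=(zP_k'-P_k)/P_k'$ converge to $zP'-P$ and $P'$. The common zeros of these two polynomials are the multiple roots of $P$.
\end{proof}

In a wide annulus around a cluster of roots, Newton's method moves points inward.

\begin{lemma}\label{annulus}
Let $a,b>0$, $n\ge1$ and $K=2d+1$. Suppose that $N\in\NM_d$ has $m\ge2$ roots of modulus at most $a$, and that the other roots have modulus at least $b$. If $3^nKa\le|z|\le b/K$, then $|N^j(z)|<|z|$ for $1\le j\le n$.
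\end{lemma}

\begin{proof}
By \eqref{formula}, $N(z)/z=1-1/S$, where $S=\sum_i z/(z-r_i)$. Suppose $Ka\le|z|\le b/K$. The $m$ terms of $S$ coming from the small roots are within $1/(2d)$ of $1$, and the other terms are within $1/(2d)$ of $0$. So $\operatorname{Re}S\ge m-1/2\ge3/2$, which gives $|1/S|\le2/3$ and $|S-1|<|S|$. Thus $|z|/3\le|N(z)|<|z|$. If $3^nKa\le|z|\le b/K$, we can apply this estimate $n$ times in succession.
\end{proof}

\subsection{Restrictions on immediate basins via the Schwarz lemma}
The next lemma makes an assumption only on the boundary of a disk. In both of our applications the map may have poles inside the disk.

\begin{lemma}\label{trap}
Let $f$ be a rational map with $\deg f\ge2$, and let $D=\DD_r$ satisfy $f^j(\partial D)\subset D$ for $1\le j\le n$. Let $Z$ be an attracting cycle of period at most $n$. If the immediate basin $\Omega$ of $Z$ meets $\partial D$, then $Z\subset D$.
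\end{lemma}

\begin{proof}
Give each component of $\Omega$ its hyperbolic metric. For $z\in\Omega$, let $\delta(z)$ be the distance from $z$ to the point of $Z$ in the same component. By the Schwarz--Pick lemma, $\delta(f(z))\le\delta(z)$. The sets $\{\delta\le t\}$ are compact, so there is a point $w$ that minimizes $\delta$ on $\Omega\cap\partial D$.

Suppose some $\zeta\in Z$ is not in $D$. Choose $1\le j\le n$ such that $f^j(w)$ is in the component of $\zeta$. Since $f^j(w)\in D$, a shortest geodesic from $\zeta$ to $f^j(w)$ meets $\partial D$ at a point $w'\ne f^j(w)$. Then $\delta(w')<\delta(f^j(w))\le\delta(w)$, contrary to the choice of $w$.
\end{proof}

\section{Constraints on limiting cycles via interpolation}\label{cycle}

A \emph{prepole} of a map is a point whose forward orbit contains $\infty$.

\begin{proposition}\label{count}
Let $h\in\NM_m$, $m\ge2$, have a root at $0$, and let $q$ be the number of critical points of $h$ that are not prepoles. Let $f_k$ be rational maps that fix $0$ and converge to $h$ locally uniformly on $\CC$. Fix $R>0$ and $n\ge1$. Then for large $k$, at most $q$ attracting cycles of $f_k$ of period at most $n$ are contained in $\DD_R$.
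\end{proposition}

\begin{proof}
Otherwise, along a subsequence, $f_k$ has $q$ such cycles different from $\{0\}$. Let $X_k$ be their union. Passing to a further subsequence, we may assume that $\#X_k$ is constant and that the points of $X_k$ converge, not necessarily to distinct limits. Let $X\subset\overline{\DD}_R$ be the finite set of limits. Then $h(X)\subset X$, so $X$ contains no prepole of $h$.

Since $h(0)=h'(0)=0$, we can fix $\epsilon>0$ such that
\begin{equation}\label{eps}
0<|h(z)|<|z|/2\qquad\text{for }0<|z|\le\epsilon.
\end{equation}
For large $k$ we have $|f_k|\le\epsilon/2$ on $\overline{\DD}_\epsilon$, and so $|f_k(z)|\le|z|/2$ there by the Schwarz lemma. Hence $X_k$ and $X$ lie in the compact set $E=\PP\setminus\DD_\epsilon$. Let $Y\subset\CC$ consist of the critical prepoles of $h$ and their iterates other than $\infty$. The set $Y$ is finite and disjoint from $X$, and $Y\subset E$ by \eqref{eps}.

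\medskip
\noindent{\bf Step 1: Interpolation.} We use the coordinate $w=1/z$. Let $U$ be a union of small disks with disjoint closures, one centered at $1/x$ for each $x\in X\cup Y$. Put $u_k(w)=f_k(1/w)-h(1/w)$ near the closed disks that come from $X$, and $u_k=0$ near those that come from $Y$. Since $h$ has no pole in $X$, we can fix the disks so small that $u_k$ is holomorphic near $\overline U$ for large $k$, and $u_k\to0$ uniformly on $\overline U$. Set
$$\omega_k(w)=\prod_{x\in X_k}(w-1/x)^2\prod_{y\in Y}(w-1/y)^{m+1},$$
and define the Hermite interpolation polynomial
$$Q_k(w)=\frac1{2\pi i}\int_{\partial U}\frac{\omega_k(\zeta)-\omega_k(w)}{\zeta-w}\,\frac{u_k(\zeta)}{\omega_k(\zeta)}\,d\zeta.$$
The polynomials $\omega_k$ have fixed degree and converge to a polynomial with no zero on $\partial U$. So the $Q_k$ have bounded degree, and their coefficients tend to $0$. By Cauchy's formula,
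$$u_k(w)-Q_k(w)=\frac{\omega_k(w)}{2\pi i}\int_{\partial U}\frac{u_k(\zeta)}{(\zeta-w)\,\omega_k(\zeta)}\,d\zeta\qquad(w\in U),$$
so $u_k-Q_k$ is divisible by $\omega_k$ in $U$. Now define
$$F_k(z)=h(z)+Q_k(1/z).$$
This rational map keeps the $m$ poles of $h$, counted with multiplicity and including $\infty$. So $\deg F_k\ge2$ and $F_k(\infty)=\infty$. For large $k$ it has the following properties.
\begin{enumerate}
\item[(a)] $F_k-f_k$ vanishes to order at least two at each point of $X_k$. Hence $X_k$ is a union of $q$ attracting cycles of $F_k$, of period at most $n$.
\item[(b)] $F_k-h$ vanishes to order greater than $m=\deg h$ at each point of $Y$, so $F_k$ and $h$ have the same values and local degrees on $Y$. Hence the $2m-2-q$ critical prepoles of $h$ are critical prepoles of $F_k$, with the same multiplicities.
\item[(c)] $F_k\to h$ locally uniformly on $\PP\setminus\{0\}$.
\end{enumerate}

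\medskip
\noindent{\bf Step 2: Counting critical points.} By \eqref{eps}, the sets $h^j(\partial\DD_\epsilon)$, $1\le j\le n$, are compact subsets of $\DD_\epsilon\setminus\{0\}$. By (c), it follows that $F_k^j(\partial\DD_\epsilon)\subset\DD_\epsilon$ for $1\le j\le n$ and large $k$. The $q$ cycles in (a) are not contained in $\DD_\epsilon$, so by Lemma \ref{trap} their immediate basins under $F_k$ miss $\partial\DD_\epsilon$. Every component of these basins contains a point of $X_k$, and therefore lies in $E$.

By Proposition \ref{Fatou}(1), these basins contain $q$ distinct critical points of $F_k$. None of them is a prepole, because $\infty$ is fixed. Together with (b), this gives at least $2m-2$ critical points of $F_k$ in $E$. But $h$ has at most $2m-3$ critical points in $E$, since $0$ is critical. As $E$ is compact, this contradicts (c) and Hurwitz's theorem.
\end{proof}

\section{Boundedness}\label{compact}

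\begin{proof}[Proof of the Main Lemma]
Counting the roots, $N_k$ has $2d-2$ attracting cycles of period at most $n$. It also has $2d-2$ critical points. By Proposition \ref{Fatou}(1), the critical points are simple, each critical point $c$ lies in the immediate basin of one of these cycles $Z(c)$, and $c\mapsto Z(c)$ is a bijection.

Conjugate $N_k$ by an affine map so that a closest pair of roots is $\{0,1\}$, and pass to a subsequence along which all the roots converge in $\PP$. Let $m\ge2$ be the number of roots with finite limits. These limits are distinct, being at distance at least $1$ from one another. If $m=d$, then $N_k$ converges in $\NM_d$ and we are done. We assume $m<d$ and derive a contradiction.

By Lemma \ref{limit}, $N_k$ converges locally uniformly on $\CC$ to a map $h\in\NM_m$ with a root at $0$. Let $q$ be the number of critical points of $h$ that are not prepoles. Let $a$ bound the moduli of the $m$ roots with finite limits, for all $k$, and let $\rho_k\to\infty$ be the smallest modulus of the other roots. Put
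$$K=2d+1,\qquad R=3^nKa,\qquad D_k=\DD_{\rho_k/K},$$
and take $k$ so large that $\rho_k/K>R$. Call a critical point of $N_k$ \emph{trapped} if $n$ consecutive terms of its orbit lie in $D_k$.

\medskip
\noindent{\bf Step 1: If $c$ is trapped, then $Z(c)\subset\DD_R$.} By Lemma \ref{annulus}, $N_k^j(\partial D_k)\subset D_k$ for $1\le j\le n$. If the immediate basin of $Z(c)$ meets $\partial D_k$, then $Z(c)\subset D_k$ by Lemma \ref{trap}. If it does not, then each of its components lies in $D_k$, because it contains one of the $n$ consecutive terms. So again $Z(c)\subset D_k$. By Lemma \ref{annulus}, $D_k\setminus\DD_R$ contains no periodic point of period at most $n$. Hence $Z(c)\subset\DD_R$.

\medskip
\noindent{\bf Step 2: There are $q$ trapped critical points that stay bounded.} The critical points of $h$ lie in $\CC$. By Hurwitz's theorem, $N_k$ has $q$ critical points that converge to the critical points of $h$ that are not prepoles. They are distinct, since the critical points of $N_k$ are simple. Their first $n$ iterates converge to points of $\CC$, so they are trapped for large $k$.

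\medskip
\noindent{\bf Step 3: There is a trapped critical point that tends to $\infty$.} Consider the Newton maps $g_k(z)=N_k(\rho_kz)/\rho_k$. Exactly $m$ roots of $g_k$ tend to $0$. The others have modulus at least $1$, with equality for at least one of them. Pass to a subsequence along which they converge in $\PP$. By Lemma \ref{limit}, $g_k\to g=N_P$ locally uniformly on $\CC\setminus P^{-1}(0)$, where $P$ has a root of multiplicity $m$ at $0$ and a root on the unit circle. Thus
$$\deg g\ge2,\qquad g(0)=0,\qquad g'(0)=1-1/m\in(0,1).$$
By Proposition \ref{Fatou}(2), $g$ has a critical point $c$ whose orbit tends to $0$ and does not contain $0$. This orbit contains no fixed point of $g$, so it lies in $\CC\setminus P^{-1}(0)$. Hence $g_k$ has critical points $c_k\to c$, and $g_k^j(c_k)\to g^j(c)$ for every $j$. Choose $\ell$ such that $|g^j(c)|<1/K$ for all $j\ge\ell$. For large $k$,
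$$N_k^j(\rho_kc_k)=\rho_k\,g_k^j(c_k)\in D_k\qquad\text{for }\ell\le j<\ell+n.$$
So $\rho_kc_k$ is a trapped critical point of $N_k$. It tends to $\infty$ because $c\ne0$.

\medskip
By Steps 2 and 3, $N_k$ has $q+1$ distinct trapped critical points for large $k$. By Step 1 and the injectivity of $c\mapsto Z(c)$, it has $q+1$ distinct attracting cycles of period at most $n$ in $\DD_R$. This contradicts Proposition \ref{count}.
\end{proof}

\end{document}
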